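\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}

\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\poly}{poly}

\title{Submodular Partial Function Extension by an Explicit Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial set function assigns real values to a family $\mcD$ of subsets of $[m]$. Bhaskar and Kumar (2018) showed that it has a submodular extension to all subsets as soon as it has one to a family $\mcF$ that may be much smaller: the sets that are generated from $\mcD$ by unions and intersections and lie between two members of $\mcD$. Their proof uses linear programming duality and an analysis of cyclic Boolean circuits. We give a direct proof.

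\begin{itemize}
\item We write the extension as one formula, the classical closure extension for ring families minus an exponential penalty, and check the submodular inequality in two cases. The check uses no duality, certificates or induction.

\item We derive the remaining parts of their theorem. Arbitrary values on an antichain are extendible, real-valued submodular functions are not PMAC-learnable, and exact and approximate extension are solvable in time polynomial in $|\mcF|$ and the input size.
\end{itemize}
\end{abstract}

\section{Introduction}

In \emph{partial function extension}, the values of a function are prescribed at some points, and one asks whether the other values can be filled in so that the function has a desired property. This paper concerns the case where the property is submodularity.

The question comes up in several areas. In \emph{property testing}, a tester with one-sided error may reject only when the values it has seen admit no extension~\cite{SV14}; see~\cite{PY26} for recent lower bounds on testing submodularity. In \emph{learning theory}, a large family of sets on which values can be chosen freely is an obstacle to learning~\cite{BH11}. In \emph{game theory}, the same question, with signs reversed, asks whether a partly known cooperative game can be completed to a convex game~\cite{CBHH20}.

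Formally, the input is $H=\{(T_1,f_1),\dots,(T_n,f_n)\}$, where $n\ge1$, the $T_i$ are distinct subsets of $[m]$, and the $f_i$ are real. We write $\mcD=\{T_1,\dots,T_n\}$. A real function $f$ on a family of sets is \emph{submodular on} that family if
\begin{equation}\label{eq:sub}
f(A)+f(B)\ \ge\ f(A\cup B)+f(A\cap B)
\end{equation}
whenever all four sets belong to the family. \emph{Submodular Extension} asks whether some submodular $f:2^{[m]}\to\mathbb{R}$ has $f(T_i)=f_i$ for all $i$. \emph{Approximate Submodular Extension} asks for the least $\alpha\ge1$ for which some submodular $f$ has $f_i\le f(T_i)\le\alpha f_i$ for all $i$. As in~\cite{BK18}, extensions need not be monotone or nonnegative. In statements about running time the $f_i$ are rational, and the polynomial dependence on their bit length is suppressed.

Let $LC(\mcD)$ be the closure of $\mcD$ under union and intersection, and let
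\[
\mcF=\{S\in LC(\mcD)\ :\ T_j\subseteq S\subseteq T_i\text{ for some }i,j\}.
\]

\paragraph*{Our Contribution.}
We give a short, self-contained proof of the main theorem of Bhaskar and Kumar~\cite[Theorem~7]{BK18}. Its core is the following statement.

\begin{result}
Every function that is submodular on $\mcF$ has a submodular extension to $2^{[m]}$, given by formula~\eqref{eq:g} below.
\end{result}

The existence of the extension is due to Bhaskar and Kumar. They argue by contradiction: Farkas' lemma gives a certificate of non-extendibility, which they turn into a Boolean circuit with cycles, relabel, and turn back into a certificate supported on $\mcF$. This takes ten lemmas and an auxiliary algorithm. Our proof is a single lemma that verifies~\eqref{eq:sub} for the formula.

\begin{result}
Submodular functions are not PMAC-learnable within any factor. Approximate Submodular Extension can be solved in time $\poly(|\mcF|,m,n)$.
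\end{result}

These are the consequences drawn in~\cite{BK18}, and we deduce them in the same way. We also show how to list $\mcF$ within the stated time, a step that is left implicit there.

\section{Submodular functions}

Seshadhri and Vondr\'ak~\cite{SV14} characterized non-extendibility by \emph{path certificates}. Bhaskar and Kumar introduced \emph{square certificates}~\cite{BK18}, and developed them further in~\cite{BK20}. Both kinds of certificate come from linear programming duality.

Direct constructions are known for special domains. A submodular function on a ring family, that is, a family closed under union and intersection, can be extended by passing to the smallest member that contains a given set and charging for the added elements. This idea is classical; see Schrijver~\cite[Section~6]{Sch00}, and Shanu~\cite{Sha26} for the version with a uniform charge. Our function $h$ below, and the second case of our proof, are an adaptation of it. Elbracht, Kneip and Teegen~\cite[Theorem~5.1]{EKT21} extend a submodular function from a single interval of a finite lattice, using large values outside the interval. Seshadhri and Vondr\'ak~\cite[Lemma~2.2]{SV14} repair a violated inequality by lowering the function on all points above it or all points below it, which is close in spirit to our penalty.

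The family $\mcF$ is in general neither a ring family nor an interval. Schrijver's construction could replace the circuits in~\cite{BK18}, but it only reduces the problem to $LC(\mcD)$. The further reduction to $\mcF$ would still rest on Farkas' lemma and on tracing a certificate up and down to members of $\mcD$. What we add is a penalty that replaces this part as well, so that the whole theorem follows from one direct check.

\begin{theorem}[Bhaskar and Kumar~\cite{BK18}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\mcD$ is an antichain, then $H$ has a submodular extension to $2^{[m]}$, whatever the values $f_i$ are. Consequently, submodular functions are not PMAC-learnable within any factor.
\item $H$ has a submodular extension to $2^{[m]}$ if and only if it has one to $\mcF$. Moreover, Submodular Extension and Approximate Submodular Extension can be solved in time $\poly(|\mcF|,m,n)$.
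\end{enumerate}
\end{theorem}

Here a \emph{PMAC-learner}~\cite{BH11} with factor $\alpha\ge 1$ receives $\poly(m,1/\epsilon,1/\delta)$ independent samples from a distribution $\mu$ on $2^{[m]}$, labelled by a target function $f^*$. For every $\mu$, every target in the class and all sufficiently small $\epsilon,\delta>0$, it must output, with probability at least $1-\delta$, a function $\hat f$ such that $\Pr_{S\sim\mu}[f^*(S)\le\hat f(S)\le\alpha f^*(S)]\ge1-\epsilon$.

\vspace{0.1in}
\noindent\textbf{The Extension.}
Call a set \emph{capped} if it is contained in a member of $\mcD$, \emph{grounded} if it contains a member of $\mcD$, and \emph{sandwiched} if it is both. Thus $\mcF$ consists of the sandwiched members of $LC(\mcD)$. For a sandwiched set $S$, let $\cl S$ be the intersection of all members of $LC(\mcD)$ that contain $S$. If $T_j\subseteq S\subseteq T_i$, then $T_j\subseteq\cl S\subseteq T_i$, so $\cl S\in\mcF$.

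Given $f:\mcF\to\mathbb{R}$, put $M=2\max_{X\in\mcF}|f(X)|$ and $K=4(m+1)M$. For $S\subseteq[m]$ define
\[
h(S)=\begin{cases}f(\cl S)+M\,|\cl S\setminus S|&\text{if $S$ is sandwiched,}\\ 0&\text{otherwise,}\end{cases}
\]
\[
u(S)=\begin{cases}0&\text{if $S$ is capped,}\\ 3^{|S|}&\text{otherwise,}\end{cases}
\qquad\qquad
v(S)=\begin{cases}0&\text{if $S$ is grounded,}\\ 3^{m-|S|}&\text{otherwise.}\end{cases}
\]
The extension is
\begin{equation}\label{eq:g}
g(S)=h(S)-K\bigl(u(S)+v(S)\bigr).
\end{equation}
The term $h$ takes care of the inequalities among sandwiched sets, and the penalty $K(u+v)$ takes care of all the others.

\begin{lemma}\label{lem:main}
If $f$ is submodular on $\mcF$, then $g$ agrees with $f$ on $\mcF$ and is submodular on $2^{[m]}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemma~\ref{lem:main})]
\emph{Part 1.} If $\mcD$ is an antichain, then $\mcF=\mcD$. If $A$, $B$ and $A\cup B$ all lie in an antichain, then $A=B$. Hence every function on $\mcF$ is submodular on $\mcF$, and the lemma extends it.

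For learning, fix $\alpha=\alpha(m)\ge1$ and $\epsilon,\delta\le1/4$. Let $\mu$ be uniform on the antichain of all sets of size $\lfloor m/2\rfloor$, which has $N\ge2^m/(m+1)$ members. Give each member an independent uniform value in $\{1,2\alpha\}$, and let $f^*$ be a submodular extension of these values. Suppose a learner uses $\ell$ samples. A fresh set $S\sim\mu$ differs from all of them with probability at least $1-\ell/N$. In that case $f^*(S)$ is independent of the learner's input, and since $[1,\alpha]$ and $[2\alpha,2\alpha^2]$ are disjoint, the prediction at $S$ is valid with probability at most $1/2$. The PMAC guarantee therefore requires $\frac12+\frac{\ell}{2N}\ge(1-\epsilon)(1-\delta)\ge\frac9{16}$. So $\ell\ge N/8$, which is exponential in $m$.

\emph{Part 2.} One direction of the equivalence is restriction to $\mcF$, and the other is the lemma. For the same reason, Approximate Submodular Extension is equivalent to the following linear program in $\alpha$ and $(w_S)_{S\in\mcF}$:
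\begin{align*}
\text{minimize }\alpha\ge1\text{ subject to}\quad
& f_i\le w_{T_i}\le\alpha f_i && (i\in[n]),\\
& w_A+w_B\ge w_{A\cup B}+w_{A\cap B} && (A,B,A\cup B,A\cap B\in\mcF).
\end{align*}
Submodular Extension is its feasibility problem with $\alpha=1$. There are $O(|\mcF|^2)$ constraints and linear programs can be solved in polynomial time~\cite{Kha79}, so it remains to list $\mcF$.

We use the standard generators of a ring family~\cite{Bir37}. For each $e\in\bigcup_iT_i$, let $J_e\in LC(\mcD)$ be the intersection of the $T_i$ that contain $e$. The implication $e\in X\Rightarrow J_e\subseteq X$ holds for $X\in\mcD$ and is preserved by unions and intersections, so it holds for all $X\in LC(\mcD)$. Start with the list $\mcD$. For each listed $S$ and each $e$, append $S\cup J_e$ if it is capped and not yet listed. Only members of $\mcF$ are listed, so at most $m|\mcF|$ candidates are tested, each in polynomial time. Conversely, let $X\in\mcF$. Since $X$ is grounded, it has a maximal listed subset $S$. If there were an $e\in X\setminus S$, then $S\cup J_e\subseteq X$ would be capped, and hence would be a larger listed subset. So $S=X$.
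\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $S\in\mcF$, then $\cl S=S$ and $u(S)=v(S)=0$, so $g(S)=f(S)$.

Inequality~\eqref{eq:sub} is an identity when one set contains the other, so fix incomparable sets $A$ and $B$. Write $\Delta\phi=\phi(A)+\phi(B)-\phi(A\cup B)-\phi(A\cap B)$. We must show that $\Delta g\ge0$.

If $A\cup B$ is capped, then all four sets are capped and $\Delta u=0$. If it is not, put $k=|A\cup B|$. Since $|A|,|B|\le k-1$, we get $\Delta u\le2\cdot3^{k-1}-3^k\le-1$. Symmetrically, $\Delta v=0$ if $A\cap B$ is grounded, and $\Delta v\le-1$ if it is not.

\smallskip
\emph{Case 1: $A\cup B$ is not capped, or $A\cap B$ is not grounded.} Then $\Delta u+\Delta v\le-1$. Since $|h|\le(m+1)M$ everywhere, $\Delta h\ge-K$. Hence $\Delta g\ge-K+K=0$.

\smallskip
\emph{Case 2: $T_j\subseteq A\cap B$ and $A\cup B\subseteq T_i$ for some $i,j$.} Then all four sets are sandwiched and $\Delta g=\Delta h$. For a sandwiched set $S$ and any $Z\in\mcF$ containing $S$, we have
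\begin{equation}\label{eq:min}
h(S)\le f(Z)+M\bigl(|Z|-|S|\bigr).
\end{equation}
Indeed, either $Z=\cl S$ and equality holds, or $|Z|\ge|\cl S|+1$, and the extra $M$ is at least $f(\cl S)-f(Z)$.

Let $X=\cl A$ and $Y=\cl B$. Both belong to $LC(\mcD)$ and lie between $T_j$ and $T_i$. So $X\cup Y$ and $X\cap Y$ belong to $\mcF$, and they contain $A\cup B$ and $A\cap B$ respectively. By~\eqref{eq:min} and the submodularity of $f$ on $\mcF$,
\begin{align*}
h(A\cup B)+h(A\cap B)
&\le f(X\cup Y)+f(X\cap Y)+M\bigl(|X\cup Y|+|X\cap Y|-|A\cup B|-|A\cap B|\bigr)\\
&\le f(X)+f(Y)+M\bigl(|X|+|Y|-|A|-|B|\bigr)\\
&=h(A)+h(B).\qedhere
\end{align*}
\end{proof}

\vspace{0.1in}
\noindent\textbf{Square Certificates.}
The proof of Theorem~\ref{thm:main} is now complete. The main technical lemma of~\cite{BK18} follows from it in turn. A \emph{square certificate} for $H$ is a finite multiset of instances of~\eqref{eq:sub} whose sum, after cancellation, involves only sets in $\mcD$ and is violated by the values $f_i$.

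\begin{corollary}[{\cite[Lemma~10]{BK18}}]
If $H$ has a square certificate, then it has one in which every set belongs to $\mcF$.
\end{corollary}

\begin{proof}
A certificate rules out an extension to $2^{[m]}$, and hence, by Theorem~\ref{thm:main}, an extension to $\mcF$. By Farkas' lemma, some nonnegative combination of the inequalities~\eqref{eq:sub} within $\mcF$ involves only sets in $\mcD$ and is violated by the $f_i$. The cancellation conditions have integer coefficients and the violation is strict, so the multipliers can be chosen rational, and then scaled to integers.
\end{proof}

\vspace{0.1in}
\noindent\textbf{Conclusion.}
Besides shortening the proof, formula~\eqref{eq:g} gives access to the extension itself. Once the linear program is solved, $\cl S$ is the smallest listed set containing $S$, so any value $g(S)$ can be computed in time $\poly(|\mcF|,m,n)$. The family $\mcF$ can be exponentially large, and our argument does not settle the complexity of Submodular Extension in general.

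\end{document}
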